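\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Pw}{{\mathcal P}}
\newcommand{\rest}{{\mathord{\restriction}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A remark on meager additive and null additive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bartoszy\'nski's theorem that
${\mathfrak b}=\aleph_1$ yields an uncountable meager additive set and
${\mathfrak d}=\aleph_1$ an uncountable null additive set. In both
cases an almost decreasing sequence of sparse subsets of $\omega$ will do.
\end{abstract}
\maketitle

\section{Introduction}
We identify subsets of $\omega$ with points of $2^\omega$, so that
coordinatewise addition mod $2$ becomes symmetric difference, and we
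identify $n$ with $\{0,\dots,n-1\}$. The power set $\Pw(a)$ of any
$a\subseteq\omega$ is then a subgroup of $(2^\omega,+)$. We write
$A+B$ for $\{x+y: x\in A,\ y\in B\}$, and $[s]$ for the set of points
extending $s\in 2^{<\omega}$. The $\sigma$-ideal of meager sets is
$\M$, and that of null sets for the product measure $\mu$ is $\N$.
Both are translation invariant.

A star on $\subseteq$ or $\leq$ allows finitely many exceptions. A
family $F\subseteq\omega^\omega$ is \emph{unbounded} if it has no
$\leq^\star$-upper bound, and \emph{dominating} if each
$g\in\omega^\omega$ satisfies $g\leq^\star f$ for some $f\in F$. The
least sizes of such families are the uncountable cardinals
${\mathfrak b}$ and ${\mathfrak d}$, respectively.

\begin{definition}
A set $X\subseteq 2^\omega$ is called
\begin{enumerate}
\item meager additive, if $H\in\M$ implies $X+H\in\M$,
\item null additive, if $H\in\N$ implies $X+H\in\N$,
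\item strongly meager, if $H\in\N$ implies $X+H\neq 2^\omega$.
\end{enumerate}
\end{definition}

According to the Dual Borel Conjecture, all strongly meager sets are
countable. It therefore fails if some uncountable set is null additive.

Galvin and Miller \cite{GM} obtained such a set from Martin's Axiom;
a construction from the Continuum Hypothesis appears in \cite{Sh}.
The following is Theorem~2 of \cite{Ba}. Its first part improves
Rothberger's result that ${\mathfrak b}=\aleph_1$ refutes the Borel
Conjecture.

\begin{theorem}[Bartoszy\'nski]\label{main}
\leavevmode
\begin{enumerate}
\item Assume ${\mathfrak b}=\aleph_1$. Then some uncountable subset
  of $2^\omega$ is meager additive.
\item Assume ${\mathfrak d}=\aleph_1$. Then some uncountable subset
  of $2^\omega$ is null additive.
\end{enumerate}
Consequently, ${\mathfrak d}>\aleph_1$ under the Dual Borel Conjecture.
\end{theorem}

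\begin{proof}
In place of the $\omega_1$-tree of perfect sets built in \cite{Ba} we
use one subgroup $\Pw(a_\alpha)$ for each $\alpha<\omega_1$. The sets
$a_\alpha$ form a tower, a device familiar from constructions of
$\gamma$-sets \cite{GM,OT,SW}.

Let $F=\{f_\alpha:\alpha<\omega_1\}\subseteq\omega^\omega$ be
unbounded in case (1) and dominating in case (2). We choose distinct
infinite sets $a_\alpha\subseteq\omega$, for $\alpha<\omega_1$, so that
\begin{enumerate}
\item[(i)] $a_\alpha\subseteq^\star a_\beta$ for all $\beta<\alpha$,
\item[(ii)] $|a_\alpha\cap f_\alpha(n)|\leq n$ for all $n$.
\end{enumerate}
At stage $\alpha$, list $\omega$ and the earlier sets as
$b_0,b_1,\dots$, with repetitions allowed. By (i), each
$b_0\cap\dots\cap b_n$ is infinite, so we can pick $m_0<m_1<\cdots$
with $m_n\in b_0\cap\dots\cap b_n$ and $m_n\geq f_\alpha(n)$. Every
infinite subset of $\{m_n:n\in\omega\}$ satisfies (i) and (ii). Let
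$a_\alpha$ be one that is not among the countably many earlier sets.

Put $X=\{a_\alpha:\alpha<\omega_1\}$. For $\beta\geq\alpha$ we have
$a_\beta=(a_\beta\setminus a_\alpha)+(a_\beta\cap a_\alpha)$, and the
first summand is finite. Hence for every $\alpha$,
\begin{equation}\tag{$*$}\label{cover}
X\subseteq Q_\alpha+\Pw(a_\alpha),\quad\text{where }
Q_\alpha=[\omega]^{<\omega}\cup\{a_\beta:\beta<\alpha\}
\text{ is countable.}
\end{equation}
So for any $H$ and any $\alpha$, countably many translates of
$H+\Pw(a_\alpha)$ cover $X+H$. Part (1) is thus reduced to the next
lemma.

\begin{lemma}\label{meager}
If $F$ is unbounded and $H\in\M$, then $H+\Pw(a_\alpha)\in\M$ for
some $\alpha$.
\end{lemma}

\begin{proof}
Write $H=\bigcup_n H_n$, where $H_0\subseteq H_1\subseteq\cdots$ are
nowhere dense. Let $k_0=0$. Given $k_n$, the set $H_n+\Pw(k_n)$ is a
finite union of nowhere dense sets, so it misses $[s_n]$ for some
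$s_n$ of some length $k_{n+1}>k_n$. Put $I_n=[k_n,k_{n+1})$. Then
$H_n$ misses
$$U_n=[s_n]+\Pw(k_n)=\{x\in 2^\omega: x\rest I_n=s_n\rest I_n\}.$$

Take $\alpha$ with $f_\alpha(n)>k_{2n}$ for infinitely many $n$. For
each such $n$, (ii) shows that $a_\alpha$ misses at least $n$ of the
intervals $I_0,\dots,I_{2n-1}$. Hence
$A=\{n: a_\alpha\cap I_n=\emptyset\}$ is infinite.

For $n\in A$ we have $U_n+\Pw(a_\alpha)=U_n$. It follows that
$H_m+\Pw(a_\alpha)$ misses the open set
$\bigcup\{U_n: n\in A,\ n\geq m\}$. This set is dense, since $U_n$
meets every $[t]$ with $|t|\leq k_n$. So each $H_m+\Pw(a_\alpha)$ is
nowhere dense.
\end{proof}

For part (2) we need the analogous statement about measure.

\begin{lemma}\label{null}
If $F$ is dominating and $H\in\N$, then $H+\Pw(a_\alpha)\in\N$ for
some $\alpha$.
\end{lemma}

\begin{proof}
For each $i$, cover $H$ by a sequence of basic clopen sets whose
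measures sum to at most $2^{-i}$, and merge these covers into one
sequence $\langle[t_j]:j\in\omega\rangle$. Pick $j_0<j_1<\cdots$ with
$\sum_{j\geq j_n}\mu([t_j])\leq 4^{-n}$, and put
$C_n=\bigcup\{[t_j]: j_n\leq j<j_{n+1}\}$. Then
$\mu(C_n)\leq 4^{-n}$, each point of $H$ lies in $C_n$ for infinitely
many $n$, and membership in $C_n$ depends only on the coordinates
below some number $g(n)$.

Take $\alpha$ with $g\leq^\star f_\alpha$. By (ii), for almost all $n$
the set
$$C_n+\Pw(a_\alpha)=C_n+\Pw(a_\alpha\cap g(n))$$
is a union of at most $2^n$ translates of $C_n$, so it has measure at
most $2^{-n}$. Each point of $H+\Pw(a_\alpha)$ lies in
$C_n+\Pw(a_\alpha)$ for infinitely many $n$. By the Borel--Cantelli
lemma, $H+\Pw(a_\alpha)$ is null.
\end{proof}

Together with \eqref{cover}, the two lemmas prove the theorem.
\end{proof}

\section{Towers and trees of perfect sets}
The proof in \cite{Ba}, which adapts a construction of Todorcevic,
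keeps countably many perfect trees at each of $\omega_1$ levels. It
must arrange that every tree can be refined at every later level
without changing a prescribed finite part, and it passes limit levels
by fusion. Above, the countably many perfect sets at level $\alpha$
are the translates of $\Pw(a_\alpha)$ by finite sets, so they need no
construction. The recursion chooses one subset of $\omega$ at each
step and treats successors and limits alike. The family $F$ need not
be a $\leq^\star$-chain or consist of increasing functions. In the
category case, \cite{Ba} also diagonalizes against $2^n$ nodes of a
tree on $2^n$ consecutive intervals. This step disappears, because all
elements of $\Pw(a_\alpha)$ vanish on an interval that $a_\alpha$
misses.

Part (1) has later proofs by way of covering properties.
Bartoszy\'nski and Tsaban \cite{BT} show that a set built from a
${\mathfrak b}$-scale has the Hurewicz property and, when
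${\mathfrak b}=\aleph_1$, strong measure zero; such sets are meager
additive by \cite{NSW}. Orenshtein and Tsaban \cite{OT} show that an
unbounded tower of length $\omega_1$, together with the finite sets,
is a $\gamma$-set; such sets are meager additive by \cite{GM}. Thus
the example in part (1) is known. Lemma~\ref{meager} replaces both the
covering theorem and the passage from covers to algebraic sums.

For part (2), the closest constructions known to us are those of
Galvin and Miller \cite{GM} and of Szewczak and Weiss \cite{SW}. They
thin out a tower against a list of all $2^{\aleph_0}$ relevant
sequences of open covers, under hypotheses that imply
${\mathfrak p}=2^{\aleph_0}$, and obtain stronger conclusions. We know
of no earlier derivation of part (2) from a tower.

The ingredients of the two lemmas are also not new. The first
paragraph of the proof of Lemma~\ref{meager} is the usual argument for
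\cite[Theorem 2.2.4]{BJ}, and the link between unboundedness and
missed intervals goes back to Talagrand \cite{Ta}. The sets $C_n$ and
the estimate $2^n\cdot 4^{-n}$ in Lemma~\ref{null} are as in
\cite{Ba}. For a single meager or null set $H$, Michalski,
Ra{\l}owski and \.Zeberski \cite{MRZ} show that any Silver tree can be
shrunk so that adding its branches to $H$ leaves it meager or null,
respectively. The point of the lemmas is that an unbounded or
dominating family supplies enough such trees for all $H$.

Finally, the argument gives slightly more than was stated.

\begin{theorem}
In both parts of Theorem~\ref{main} the set can be taken to be a
subgroup of $2^\omega$.
\end{theorem}

\begin{proof}
Since $\Pw(a_\alpha)$ is a group, the inclusion in \eqref{cover}
remains true when $X$ and $Q_\alpha$ are replaced by the groups they
generate. The second of these is countable, so
Lemmas~\ref{meager} and~\ref{null} apply as before.
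\end{proof}

\end{document}
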